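\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{IntroA}{Theorem \ref{thm:add}}
\newtheorem*{IntroB}{Theorem \ref{thm:below}}
\newtheorem*{IntroC}{Theorem \ref{thm:above}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\net}{\operatorname{net}}
\newcommand{\netchi}{\operatorname{net}\chi}
\newcommand{\netext}{\operatorname{netext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{The range of additivity of width for graphs in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

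\begin{abstract}
Taylor and Tomova proved that their width $\w_x$ of a (3-manifold, graph) pair is additive if every closed surface in the 3-manifold separates, or if every sphere separates and $x\le 2$. For each closed orientable 3-manifold we find exactly the values of $x$ for which additivity holds. It holds below a threshold determined by the generalized Heegaard splittings of the manifold. From the threshold on, there is a prime graph whose width does not go up when a 2-bridge knot is tied in it. We also define a modified width which equals $\w_x$ below the threshold and is additive for all $x$ in all 3-manifolds. It is one of a family of additive invariants indexed by convex functions.
\end{abstract}
\maketitle

\section{Introduction}

An invariant defined by minimizing over decompositions is easy to bound from above on a connected sum: one stacks decompositions of the summands. Whether stacking is optimal is much harder to decide. Taylor and Tomova \cite{TT2} constructed a width for graphs in 3-manifolds for which it is optimal, subject to a hypothesis on non-separating surfaces. In this paper we determine exactly how far that hypothesis can be relaxed in a closed 3-manifold, and we show how to alter the width so that the hypothesis is not needed. We begin with the earlier work, the definitions, and the statements.

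\subsection{Background}
Gabai's width \cite{G} of a knot in $S^3$ is not additive. Scharlemann and Thompson \cite{ST} proposed knots whose width should be unchanged by summing with a 2-bridge knot, and Blair and Tomova \cite{BT} proved that such knots exist. Morimoto \cite{Mo} had found the same behavior for tunnel number.

Using the thin position of \cite{TT1}, Taylor and Tomova defined the net extent $\netext_x$ and the width $\w_x$ of a pair $(M,T)$. The parameter $x$ limits the genus of the decompositions allowed. Their main theorem \cite[Theorem 5.7]{TT2} concerns non-trivial irreducible pairs with $T\neq\varnothing$ in which every sphere separates. It says that net extent is additive along some prime decomposition. It says the same of width if every closed surface in $M$ separates, or if $g(M)\le2$ and $x\le 2$. The restriction arises because thinning can increase width when it creates a disconnected thin level \cite[Remark 3.2]{TT2}.

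Net extent and its relatives were developed further in \cite{TT3,TT4}. Taylor \cite{Ta} proved an orbifold version of its additivity which permits non-separating spheres. These invariants are all linear in Euler characteristic. He and Taylor \cite{HT} studied the width of links in $S^3$ by means of labelled trees. We know of no earlier result on the additivity of width outside the range treated in \cite{TT2}.

\subsection{The invariants}
A \defn{pair} $(M,T)$ is a compact, connected, orientable 3-manifold with a properly embedded graph. As in \cite{TT2}, we exclude vertices of valence 2 and boundary spheres with fewer than three punctures.

\emph{Running Assumption:} No sphere in $M$ meets $T$ transversally in exactly one point.

The \defn{extent} of a closed surface $S$ transverse to $T$ is $\ext(S)=(|S\cap T|-\chi(S))/2$. Its \defn{norm} $\|S\|$ is the extent of what remains after its unpunctured sphere components are deleted.

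By a \defn{splitting} $\HH$ we mean an oriented multiple v.p.-bridge surface; the definition is recalled in Section \ref{sec:prel}. Its \defn{dual graph} $G$ has a vertex for each thick surface and a directed edge for each thin surface. For a function $\phi$ on the vertices and edges of a finite graph $G$, put
\[
\net_G\phi=\sum_{\text{vertices }v}\phi(v)-\sum_{\text{edges }e}\phi(e).
\]
Then
\[
\netchi(\HH)=\net_G(-\chi),\qquad \netext(\HH)=\net_G\|\cdot\|,\qquad \w(\HH)=2\net_G\|\cdot\|^2 .
\]
For $x\in\mathbb Z\cup\{\infty\}$, the invariants $\netext_x(M,T)$ and $\w_x(M,T)$ are the minima of the last two quantities over splittings with $\netchi(\HH)\le x$. The minimum of the empty set is $\infty$. Section \ref{sec:conv} compares these conventions with those of \cite{TT2}.

Our modification is to let several surfaces count as one level. A \defn{grouping} of $\HH$ is a map $q$ from $G$ to a finite directed tree $\Gamma$ which takes vertices to vertices and directed edges to directed edges. Its \defn{profile} $\phi$ assigns to each vertex or edge of $\Gamma$ the total norm of the surfaces over it. A \defn{weight} is a convex function $r\colon[0,\infty)\to[0,\infty)$ with $r(0)=0$. We define the \defn{$r$-width} by
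\[
\omega^r(\HH,q)=\net_\Gamma(r\circ\phi),\qquad
\omega^r_x(M,T)=\inf\{\omega^r(\HH,q):\netchi(\HH)\le x\}.
\]

\subsection{Additivity}
Suppose that $(M,T)=(\wh M_1,\wh T_1)\#_k(\wh M_2,\wh T_2)$ is a sum along a separating sphere with $k\in\{0,2,3\}$ punctures. Let $\eps$ be the norm of that sphere, so that $\eps=1/2$ if $k=3$ and $\eps=0$ otherwise. Our first result requires neither irreducibility nor any condition on non-separating surfaces.

\begin{IntroA}[Additivity Theorem]
For every sum, every weight $r$, and every $x$,
\[
\omega^r_x(M,T)=\min_{x_1+x_2\le x-2}\Big(\omega^r_{x_1}(\wh M_1,\wh T_1)+\omega^r_{x_2}(\wh M_2,\wh T_2)\Big)-r(\eps).
\]
\end{IntroA}

The weight $r(t)=t$ gives net extent, and in that case the theorem is close to the results of \cite{TT2,Ta}. The weight $r(t)=2t^2$ gives $\w_x$ as long as all dual graphs are trees. So we define the \defn{threshold} $x_0(M)$ to be the least value of $\netchi$ on a generalized Heegaard splitting of $M$ (a splitting with empty graph) whose dual graph is not a tree. It is infinite exactly when every closed surface in $M$ separates. Let $\gamma(M)$ be the least genus of a closed, connected, orientable, non-separating surface in $M$.

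\begin{IntroB}
If $x<x_0(M)$, or if $x_0(M)=\infty$, then for every sum
\begin{equation}\tag{$*$}
\w_x(M,T)=\min_{x_1+x_2\le x-2}\Big(\w_{x_1}(\wh M_1,\wh T_1)+\w_{x_2}(\wh M_2,\wh T_2)\Big)-\eps .
\end{equation}
In particular, $(*)$ holds if $x<4\gamma(M)$.
\end{IntroB}

The two cases treated in \cite{TT2} are $\gamma(M)=\infty$, and $\gamma(M)\ge1$ with $x\le2$. The threshold cannot be improved for any closed $M$.

\begin{IntroC}
Let $M$ be closed, with $x_0(M)<\infty$. There is a graph $T\subset M$ such that $(M,T)$ is irreducible and prime and
\[
\w_x(M,T\#J)\le \w_x(M,T)
\]
for every 2-bridge knot $J$ and every $x$ with $x_0(M)\le x\le\infty$. Consequently $(*)$ fails for these $x$.
\end{IntroC}

Here $J$ is tied in a particular edge of $T$. Thus, for closed $M$, \emph{the width $\w_x$ is additive on all graphs in $M$ if and only if $x<x_0(M)$ or every closed surface in $M$ separates}.

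We do not use thinning. In Section \ref{sec:cut} we cut an arbitrary splitting along the summing sphere, one level at a time. This is in the spirit of the Morse-theoretic arguments of Schultens \cite{Sc2} and Scharlemann--Schultens \cite{SS}. Section \ref{sec:add} deduces the first two theorems, and Section \ref{sec:fail} proves the third. The way our graphs absorb a 2-bridge knot is modelled on the examples in \cite{Mo,ST}. Section \ref{sec:comp} gives examples and says what remains open.

\section{Preliminaries}\label{sec:prel}

We write $|X|$ for the number of components of $X$, and $S^\circ$ for a surface $S$ with a neighborhood of its punctures removed. The genus of a disconnected surface is the sum of the genera of its components. We let $I=[-1,1]$.

\subsection{Compressionbodies}
A \defn{trivial compressionbody} is either a product $F\times I$ containing vertical arcs, or a ball containing the cone on finitely many boundary points. A \defn{v.p.-compressionbody} $C$ is a connected pair obtained from trivial ones, its \defn{0-handles}, by attaching 1-handles to their positive boundaries \cite[Remark 2.4]{TT2}. A 1-handle is \defn{ordinary} if it misses the graph, and \defn{cut} if it meets the graph in its core. Removing a neighborhood of an interior point of $C$ gives another v.p.-compressionbody. So does capping off a sphere of $\bd_-C$ which has zero or two punctures \cite[Lemma 3.4]{TT1}.

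In the next lemma the vertices of the graph are drilled out, so that each contributes a sphere to $\bd_-C$.

\begin{lemma}\label{lem:cb}
Let $C$ be a v.p.-compressionbody in $(M,T)$.
\begin{enumerate}
\item $g(\bd_+C)\ge g(\bd_-C)$ and $\|\bd_+C\|\ge\|\bd_-C\|$.
\item If $\bd_+C$ is an unpunctured sphere, then $C$ misses $T$ and $\bd_-C$ consists of spheres.
\item If $\bd_-C\neq\varnothing$ and $\ext(\bd_+C)=\ext(\bd_-C)$, then $C$ is obtained from $\bd_-C\times I$ by attaching only cut handles.
\end{enumerate}
\end{lemma}

\begin{proof}
Compress $\bd_+C$ along the cocores of the 1-handles. The result contains a copy of $\bd_-C$. No compression increases genus. Compressing along a punctured cocore preserves the norm. Compressing along an unpunctured one lowers extent by 1 and creates at most one more unpunctured sphere. This proves (1). In (2), a cut handle would give a once-punctured sphere. So there is none, and the claim follows.

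For (3), the difference of the extents is the number of ordinary 1-handles minus the number of empty ball 0-handles. Cancel each empty ball against an ordinary handle joining it to another 0-handle. No ordinary handles remain. Each ball containing an arc can now be cancelled against a cut handle.
\end{proof}

\subsection{Thick and thin surfaces}
A splitting is a closed, transversally oriented surface $\HH$ which cuts $(M,T)$ into v.p.-compressionbodies. Each \defn{thick} component is the positive boundary of two of them. Each \defn{thin} component lies in the negative boundaries of two of them, and $\bd M$ lies in the negative boundaries. A thick surface together with its two compressionbodies is a \defn{chunk}. The thin surfaces in its lower compressionbody point into the chunk, and those in its upper compressionbody point out. The dual graph is required to have no directed cycle.

\begin{lemma}\label{lem:paths}
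Let $Y$ be a subgraph of a dual graph, and let $\phi$ be either genus or norm. On $Y$ we can write $\phi=\sum m_i\mathbf 1_{\pi_i}$, where $m_i>0$ and each $\pi_i$ is a directed path, possibly a single vertex. If $\phi$ is integer valued, we may take every $m_i=1$. Moreover,
\[
\net_Y\phi=\sum_i m_i\ge\max\phi,\qquad
\net_Y\phi^2=\sum_{i,j}m_im_j\,|\pi_i\cap\pi_j|\ge\max\phi^2 .
\]
\end{lemma}

\begin{proof}
Run $2\phi(c)$ strands of mass $1/2$ along each vertex or edge $c$. If $\phi$ is integer valued, use $\phi(c)$ strands of mass 1 instead. By Lemma \ref{lem:cb}(1), the strands entering a vertex can be joined to distinct strands of that vertex, and so can the strands leaving it. There are no directed cycles, so the strands assemble into paths. The formulas hold because the Euler characteristic of a disjoint union of paths is its number of components.
\end{proof}

In particular, $\netchi(\HH)=2\net_G(g)-2\chi(G)\ge-2$.

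\subsection{Conventions}\label{sec:conv}
Suppose that a thin sphere with zero or two punctures bounds a trivial ball compressionbody. We may \defn{discard} it, along with all of $\HH$ inside the ball. This does not increase $\netchi$, net extent, or width. Indeed, the part of the dual graph inside the ball is a tree. Each discarded thick surface has at least the genus and the norm of the thin surface through which it is reached from outside.

Unlike \cite{TT2}, we do not require splittings to be reduced, and we count an unpunctured sphere as $0$ rather than $-1$. Suppose that $(M,T)$ is irreducible and $T\ne\varnothing$, as in \cite[Theorem 5.7]{TT2}. Discarding removes all unpunctured thin spheres, and then Lemma \ref{lem:cb}(2) excludes unpunctured thick spheres. Each move used to reduce a splitting either deletes a parallel thick and thin pair, or replaces a thick surface by one of no larger genus and extent. Hence our minima are attained by reduced splittings without unpunctured spheres, and on these the two sets of formulas agree. The locally thin splittings used in \cite{TT2} are of this kind \cite[Theorem 2.14]{TT2}.

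\section{Cutting along a summing sphere}\label{sec:cut}

Fix a sum as in the introduction. Let $P$ be its summing sphere, and let $M_1$ and $M_2$ be the two sides of $P$. Then $\wh M_i=M_i\cup B$, where $B$ is a ball containing the cone $L$ on the punctures of $P$. The summands satisfy the running assumption, since any sphere in $\wh M_i$ can be pushed off the cone point.

\begin{proposition}\label{prop:cut}
Given a grouped splitting $(\HH,q)$ of $(M,T)$, there are grouped splittings $(\HH_i,q_i)$ of $(\wh M_i,\wh T_i)$ such that
\[
\netchi(\HH_1)+\netchi(\HH_2)=\netchi(\HH)-2
\]
and, for every weight $r$,
\[
\omega^r(\HH_1,q_1)+\omega^r(\HH_2,q_2)\le\omega^r(\HH,q)+r(\eps).
\]
\end{proposition}

\begin{proof}
We will twice build a splitting in the following way. Suppose that transversally oriented surfaces, with no directed cycle in their dual graph, cut a pair into \defn{blocks}. Suppose that each block is a v.p.-compressionbody whose positive boundary is its entire top or its entire bottom. Declare the cutting surfaces to be thin, and put in each block a thick surface parallel to its positive boundary. The result is a splitting.

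\medskip\noindent\textbf{Step 1: Slicing.}
Shrink each compressionbody of $\HH$ towards its spine. By general position, $P$ then meets it in cocores of 1-handles and in unpunctured vertical annuli in a collar of the negative boundary. The rest of each chunk is a product in which $T$ is vertical.

For a vertex $v$ of $\Gamma$, let $H_v\times I$ be the union of these products over $v$. Isotope $P$, keeping it transverse to $T$, so that the height function on $P\cap(H_v\times I)$ is Morse with distinct critical values and each puncture is a local extremum. Cut $H_v\times I$ at regular levels into slabs, each containing at most one critical point.

Take as blocks the shrunken compressionbodies and the components of the slabs. The resulting splitting is grouped over the tree obtained by stretching each vertex $v$ into a directed path. The profile is constant along that path, so $\netchi$ and $\omega^r$ are unchanged. From now on $\HH$, $G$, $\Gamma$ and $\phi$ refer to this splitting.

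The thin surfaces meet $P$ in \defn{curves}. These cut $P$ into \defn{pieces}, which are discs, annuli, and pairs of pants. Let $\tau$ be the tree whose vertices are the pieces and whose edges are the curves. The punctures lie in distinct disc pieces.

\medskip\noindent\textbf{Step 2: Capping.}
Choose a piece $Q_0$ as follows. If $k=3$, it is the pair of pants separating the three punctures. If $k=2$, it is a punctured disc. If $k=0$, it is arbitrary. Each curve bounds a disc in $P$ which misses $Q_0$ and has at most one puncture. Push these into $B$ to obtain disjoint discs, each meeting $L$ at most once. They cut $B$ into balls $B_Q$, one for each piece $Q$. Each $B_Q$ meets $L$ in the empty set or an unknotted arc, except that $B_{Q_0}$ contains a tripod when $k=3$.

Call a curve or piece \defn{plain} if its disc or ball misses $L$. Those which are not plain form the subtree of $\tau$ spanned by the punctures.

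For a thin surface $F$, let $F^i\subset\wh M_i$ be $F\cap M_i$ capped off with the discs. If $F$ contains $n(F)$ curves, of which $p(F)$ are plain, then
\begin{equation}\label{eq:thin}
\chi(F^1)+\chi(F^2)=\chi(F)+2n(F),\qquad \ext(F^1)+\ext(F^2)=\ext(F)-p(F).
\end{equation}
For a block $N$ with thick surface $H$, let $N^i$ be the union of $N\cap M_i$ with the balls $B_Q$ for $Q\subset N$. We claim that the components of $N^i$ are again blocks. Let $H^i$ be the union of their positive boundaries. If $N$ contains $n(N)$ pieces, of which $p(N)$ are plain, we also claim that
\begin{equation}\label{eq:thick}
\begin{aligned}
\chi(H^1)+\chi(H^2)&=\chi(H)+2n(N),\\
\ext(H^1)+\ext(H^2)&=\ext(H)-p(N)+\eps\,[Q_0\subset N].
\end{aligned}
\end{equation}
The bracket is 1 if the condition holds and 0 otherwise.

Cutting a product along vertical annuli and capping gives trivial products. This settles the case of a slab with no critical point. Three cases remain.

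\emph{A shrunken compressionbody.} The product 0-handles become products, and the 1-handles which meet $P$ are cut into trivial balls. So we obtain v.p.-compressionbodies, with positive boundary at the same end as before. Each piece has exactly one curve on that end, and the curve is plain exactly when the piece is. Thus \eqref{eq:thick} follows from \eqref{eq:thin}.

\emph{A slab containing an extremum.} By symmetry, assume it is a minimum. We obtain one trivial ball compressionbody together with trivial products. Take all positive boundaries at the top and argue as in the previous case.

\emph{A slab containing a saddle.} By symmetry, assume that two curves $a,b$ at the bottom merge into a curve $c$ at the top. As we move up, the level surface gains a band on one side of $P$ and loses a band on the other. After capping, the gaining side is a product with a 1-handle attached on top, and the losing side is a product. Taking the graph into account, the possibilities are these.
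\begin{center}
\begin{tabular}{l|p{4.7cm}|p{4.9cm}}
curves & gaining side & losing side\\ \hline
$a$ or $b$ plain & an ordinary 1-handle & a trivial product\\ \hline
only $c$ plain & a cut 1-handle & one bridge arc, with its ends on the bottom\\ \hline
none plain & a ball with a tripod, attached on top by two cut handles & a ball with a tripod, attached underneath by one cut handle
\end{tabular}
\end{center}
Each entry gives v.p.-compressionbodies. The positive boundary is at the top on the gaining side and at the bottom on the losing side.

As a manifold the losing side is a product, so the first formula of \eqref{eq:thick} follows from \eqref{eq:thin} at the top. In the first row, so does the second formula. In the other rows the pair of pants is not plain, and we apply \eqref{eq:thin} at the bottom. Passing to the top of the gaining side then adds $0$ to the extent in the second row and $1/2$ in the third. The third row occurs exactly when $k=3$ and the piece is $Q_0$. This proves the claims.

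We now have splittings $\HH_i$ of the summands. Their dual graphs $G_i$ map to $G$, and hence to $\Gamma$. Let $q_i$ be these groupings and let $\phi_i$ be their profiles. Since $\chi(\tau)=1$, summing the Euler characteristic formulas gives the assertion about $\netchi$.

\medskip\noindent\textbf{Step 3: Counting over a subtree.}
Let $u_0$ be the vertex of $\Gamma$ under $Q_0$, and put $\psi=\phi_1+\phi_2-\eps\mathbf 1_{u_0}$. We claim that
\begin{equation}\label{eq:sub}
\net_\Lambda(\phi-\psi)\ge0\quad\text{for every subtree }\Lambda\subset\Gamma .
\end{equation}
The difficulty is that capping may create unpunctured spheres, whose norm exceeds their extent.

Every curve on an unpunctured thin sphere of $\HH$ is plain. Otherwise an innermost non-plain curve would produce a once-punctured sphere in a summand. Together with Lemma \ref{lem:cb}(2), this shows that all surfaces lying over unpunctured spheres of $\HH$ have norm zero. So delete the unpunctured spheres from $q^{-1}(\Lambda)$, and let $Y$ be a component of the remaining graph. Let $K_1,\dots,K_m$ be the components of the preimage of $Y$ in $G_1\sqcup G_2$. It suffices to prove that
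\begin{equation}\label{eq:Y}
\sum_j\net_{K_j}\|\cdot\|\le\net_Y\|\cdot\|+\eps\,[Q_0\text{ lies over }Y].
\end{equation}

Each component of the preimage of $Y$ in $\tau$ is a tree. Its non-plain part is empty or a subtree. Therefore its number of plain pieces minus its number of plain curves is 1 if it is entirely plain, and 0 otherwise. Let $p$ be the number of entirely plain components. Summing \eqref{eq:thin} and \eqref{eq:thick} gives
\begin{equation}\label{eq:extY}
\sum_j\net_{K_j}\ext=\net_Y\|\cdot\|-p+\eps\,[Q_0\text{ lies over }Y].
\end{equation}

Call $K_j$ \defn{null} if all its vertices are unpunctured spheres. If every $K_j$ is null, then \eqref{eq:Y} follows from Lemma \ref{lem:paths}. So assume that some $K_j$ is not null.

The difference $\net_{K_j}\|\cdot\|-\net_{K_j}\ext$ is the number of vertices of $K_j$ which are unpunctured spheres, minus the number of such edges. Root a spanning tree of $K_j$, if possible at a vertex which is not an unpunctured sphere. By Lemma \ref{lem:cb}(2), the edge leading from an unpunctured sphere towards the root is also an unpunctured sphere. So the difference is at most 1 if $K_j$ is null, and at most 0 otherwise.

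It remains to see that at most $p$ of the $K_j$ are null. Form a graph whose vertices are the $K_j$ and whose edges are the components of the preimage of $Y$ in $\tau$. It is connected because $Y$ is. Root a spanning tree at a non-null vertex. The chunks of a null $K_j$ miss the spatial graph, so the edge leading from $K_j$ towards the root is entirely plain. This gives the required bound. Now \eqref{eq:Y} follows from \eqref{eq:extY}.

\medskip\noindent\textbf{Step 4: Convexity.}
Call a non-negative function on $\Gamma$ \defn{peaked} if its value at each vertex is at least its value on each incident edge. The superlevel sets of such a function are subgraphs. It is therefore a non-negative combination of indicator functions of subtrees.

By Lemma \ref{lem:cb}(1), the functions $\phi$, $\phi_1$ and $\phi_2$ are peaked. So is $\psi$. This needs checking only at $u_0$ when $k=3$. There, the new trivalent vertex on the gaining side makes that side's profile exceed its value on the lower edge by at least $1/2$. The vertex on the losing side does the same for the upper edge. In particular, $\phi_i(u_0)\ge\eps$ for $i=1,2$.

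The right derivative $r'$ is non-negative and non-decreasing. Hence
\[
\kappa=\int_0^1r'\big((1-s)\psi+s\phi\big)\,ds
\]
is peaked. Since $r\circ\phi-r\circ\psi=\kappa\cdot(\phi-\psi)$, inequality \eqref{eq:sub} gives
\[
\net_\Gamma(r\circ\phi)\ge\net_\Gamma(r\circ\psi).
\]
Now let $\Delta=r\circ\psi-r\circ\phi_1-r\circ\phi_2$. By convexity, $r(s+t)-r(s)-r(t)$ is non-decreasing in $s$ and in $t$. So at every vertex other than $u_0$, the value of $\Delta$ is at least its value on each incident edge. Pair each edge with its endpoint farther from $u_0$. Writing $s=\phi_1(u_0)$ and $t=\phi_2(u_0)$, we obtain
\[
\net_\Gamma\Delta\ge\Delta(u_0)=r(s+t-\eps)-r(s)-r(t)\ge-r(\eps).
\]
The last step uses convexity and $s,t\ge\eps$. Adding the two displayed inequalities for $\net_\Gamma$ completes the proof.
\end{proof}

\section{Additivity of $r$-width and of width}\label{sec:add}

\begin{theorem}[Additivity Theorem]\label{thm:add}
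For every sum, every weight $r$, and every $x$,
\[
\omega^r_x(M,T)=\min_{x_1+x_2\le x-2}\Big(\omega^r_{x_1}(\wh M_1,\wh T_1)+\omega^r_{x_2}(\wh M_2,\wh T_2)\Big)-r(\eps).
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:cut} shows that the left side is at least the right side. For the converse we stack, as in \cite[Theorem 5.5]{TT2}. Take grouped splittings $(\HH_i,q_i)$ of the summands which miss the summing points. Reversing transverse orientations if necessary, assume that the first point lies in an upper compressionbody and the second in a lower one. Then $\HH_1\cup P\cup\HH_2$ is a splitting of $(M,T)$ in which $P$ is thin. Join the two trees by an edge corresponding to $P$. The new grouped splitting has $\netchi$ equal to $\netchi(\HH_1)+\netchi(\HH_2)+2$. Its $r$-width is $\omega^r(\HH_1,q_1)+\omega^r(\HH_2,q_2)-r(\eps)$.
\end{proof}

\begin{lemma}\label{lem:compare}
If $r(t)=t$, then $\omega^r_x=\netext_x$. If $r(t)=2t^2$, and either $x<x_0(M)$ or $x_0(M)=\infty$, then $\omega^r_x(M,T)=\w_x(M,T)$.
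\end{lemma}

\begin{proof}
Assign the chunks of a splitting integer heights which increase along directed edges. After inserting product chunks, we obtain a grouping over a line. The insertion changes neither $\netchi$ nor net extent. For $r(t)=t$, every grouping has $r$-width equal to the net extent. This proves the first claim.

For the second, let $\netchi(\HH)\le x$. Forgetting $T$ gives a generalized Heegaard splitting, so the dual graph $G$ is a tree. The identity of $G$ is then a grouping with $r$-width $\w(\HH)$. Let $q$ be any other grouping, and take paths $\pi_i$ for the norm as in Lemma \ref{lem:paths}. Their images are directed paths, and two paths in a tree have connected or empty intersection. Therefore
\[
\omega^r(\HH,q)=2\sum_{i,j}m_im_j\,[q\pi_i\cap q\pi_j\ne\varnothing]\ge2\sum_{i,j}m_im_j\,[\pi_i\cap\pi_j\ne\varnothing]=\w(\HH).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:below}
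If $x<x_0(M)$, or if $x_0(M)=\infty$, then $(*)$ holds for every sum. In particular, it holds if $x<4\gamma(M)$.
\end{theorem}

\begin{proof}
Suppose that $x_1+x_2\le x-2$ and that each summand has a splitting with $\netchi\le x_i$. A generalized Heegaard splitting of $\wh M_i$ with $\netchi\le x_i$ must have a tree as its dual graph. Otherwise stacking would contradict the hypothesis on $x$. So Lemma \ref{lem:compare} applies to the summands as well as to $(M,T)$. Since $2\eps^2=\eps$, Theorem \ref{thm:add} gives $(*)$.

It remains to show that $x_0(M)\ge4\gamma(M)$. Suppose that a dual graph $G$ contains a cycle. The thin surfaces on the cycle are non-separating. The cycle is not directed, so two of them leave the same vertex. That vertex has genus at least $2\gamma(M)$. By Lemma \ref{lem:paths},
\[
\netchi=2\net_G(g)-2\chi(G)\ge4\gamma(M).\qedhere
\]
\end{proof}

By induction, both theorems extend to iterated sums. This gives the formulas of \cite[Theorem 5.7]{TT2} for every prime decomposition.

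\begin{remark}\label{rem:unknot}
Suppose that $r(t)>0$ for $t>0$. Rooting $\Gamma$ at a maximum of the profile shows that $\omega^r(\HH,q)\ge r(\max\phi)$. Hence $\omega^r_x$ vanishes exactly when $\netext_x$ does. The same is true of $\w_x$, by Lemma \ref{lem:paths}. So these invariants detect the unknot whenever net extent does. By \cite[Theorem 4.9]{TT2}, they are positive on non-trivial knots in $S^3$.
\end{remark}

\section{Failure of additivity from the threshold on}\label{sec:fail}

\begin{theorem}\label{thm:above}
Let $M$ be closed, with $x_0(M)<\infty$. There is a graph $T\subset M$ such that $(M,T)$ is irreducible and prime and $\w_x(M,T\#J)\le\w_x(M,T)$ for every 2-bridge knot $J$ and every $x$ with $x_0(M)\le x\le\infty$. Consequently $(*)$ fails for these $x$.
\end{theorem}

The graph will have an evident splitting with two thick surfaces of extent $f$ and a disconnected thin level between them. It will be cheaper to use a single thick surface of extent $f+1$. The extra unit of extent leaves room for a 2-bridge knot.

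\subsection{The graph}

\begin{lemma}\label{lem:form}
There are disjoint, connected, closed surfaces $F_1,F_2\subset M$ such that $F=F_1\cup F_2$ has genus $g=x_0(M)/2$ and
\[
M=U_-\cup Z\cup U_+,\qquad Z=(F\times I)\cup h_-\cup h_+ .
\]
Here $h_\pm$ is a 1-handle attached to $F\times\{\pm1\}$ which joins its two components, and $U_\pm$ is a handlebody of genus $g$.
\end{lemma}

\begin{proof}
Take a generalized Heegaard splitting realizing $x_0(M)$, and an edge $e$ on a cycle of its dual graph. Delete the tail of $e$ and all vertices with a directed path to it. Consider the component of the remainder which contains the head of $e$. Let $X_+$ be the union of its chunks, and let $X_-$ be the union of all other chunks. Both are connected. Their common boundary $S$ points into $X_+$. It is disconnected, because $e$ lies on a cycle.

Amalgamate \cite{Sc1} the splitting of $X_\pm$. That is, reorder its handles by index and cancel surplus 0- and 3-handles. This preserves $\netchi$ and gives a Heegaard splitting of $X_\pm$ with $S$ on one side. So there are $n_\pm$ arcs in $X_\pm$, with ends on $S$, whose exterior is a handlebody, and
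\[
x_0(M)=-\chi(S)+2n_-+2n_+ .
\]
Choose a component $F_2$ of $S$. Slide the arcs so that on each side exactly one arc has an end on $F_2$, and the remaining arcs connect the other components of $S$. Make all endpoints distinct. Tube $S\setminus F_2$ along the remaining arcs from both sides, and call the result $F_1$.

On each side of $F=F_1\cup F_2$, the exterior of the one unused arc is the old handlebody with 1-handles attached. Finally, $2g-4=-\chi(F)=x_0(M)-4$.
\end{proof}

Put $H_\pm=\bd U_\pm$. Choose disjoint discs $D_1,D_3\subset F_1$ and $D_2\subset F_2$. We may assume that $h_+$ is attached along $(D_1\cup D_2)\times\{1\}$ and that $h_-$ is attached along $(D_2\cup D_3)\times\{-1\}$. Then
\[
R=\big((D_1\cup D_2\cup D_3)\times I\big)\cup h_-\cup h_+
\]
is a ball. Its core $\zeta$ starts on $H_-$ and runs up through $D_1$, over $h_+$, down through $D_2$, under $h_-$, and up through $D_3$ to $H_+$. Let $A_i=\bd D_i\times I$. Let $a_\pm\subset H_\pm$ be the lateral annulus of $h_\pm$, with core $c_\pm$. In order, $\bd R$ consists of a disc, the annuli $A_1,a_+,A_2,a_-,A_3$, and a disc.

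Choose a complete system of meridian discs for $U_\pm$, with boundaries $m_1^\pm,\dots,m_g^\pm$. Let $v_\pm$ be the center of the complementary ball, and let $\ell_1^\pm,\dots,\ell_g^\pm$ be the dual loops at $v_\pm$. Let $\Pi\subset F\setminus\bigcup D_i$ be a finite set in general position. The graph $T$ consists of all these loops, together with $\zeta$ and the arcs $\Pi\times I$, extended radially to $v_-$ and $v_+$.

Put $y_i=\ext(F_i\times\{0\})$ and $f=y_1+y_2$. The surfaces $H_\pm$, and the small spheres around $v_\pm$, all have extent $f$. We arrange the following.
\begin{enumerate}
\item[(T1)] Each $m_j^+$ crosses $c_+$, and the two curves bound no unpunctured bigon in $H_+$.
\item[(T2)] Every closed surface transverse to $T$ meets it an even number of times. Thus all extents are integers.
\item[(T3)] The set $\Pi$ meets both $F_i$, and $y_1,y_2\ge3$.
\end{enumerate}
For (T1), isotope the upper discs to cross $c_+$ and put a point of $\Pi$ in each bigon. Adding further points preserves (T1).

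For (T2), first add a point, if needed, to make the valences even. The group $H_1(M;\mathbb Z/2)$ is generated by the $\ell_j^-$ and any loop crossing $F_1$ once. Adding two nearby points on opposite sides of $m_j^-$ changes the class of $T$ by $\ell_j^-$. Adding one point on each $F_i$ changes it by a loop crossing $F_1$ once. So we can make the class of $T$ zero.

For (T3), add pairs of nearby points.

\subsection{An upper bound}

\begin{lemma}\label{lem:upper}
Let $J\subset S^3$ be a knot in bridge position with two maxima, and tie it in the edge containing $\zeta$. Then $(M,T\#J)$ has a splitting consisting of one thick surface, of genus $g+1$ and extent $f+1$.
\end{lemma}

\begin{proof}
Let $S$ be the bridge sphere. Number the points of $S\cap J$ from 1 to 4 along $J$, so that the upper arcs are $12$ and $34$ and the lower arcs are $23$ and $41$. Let $j\subset J$ run from just below point 1, along the arcs $12$ and $23$, to just above point 3.

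Form the sum by replacing $R$ with the exterior $R'$ of $j$ in $S^3$. Glue so that $A_i$ is the part of $\bd R'$ near point $i$, and so that $a_+$ and $a_-$ surround the arcs $12$ and $23$. The union
\[
H=\Big(\big(F\setminus\textstyle\bigcup D_i\big)\times\{0\}\Big)\cup(S\cap R')
\]
is a closed connected surface of genus $g+1$ with $|\Pi|+1$ punctures. Its extent is $f+1$.

The disc separating the two lower bridge arcs cuts the lower half of $R'$ into two parts. The part around the arc $23$ is $(\text{annulus})\times I$. Its bottom is $a_-$ and its sides are the lower halves of $A_2$ and $A_3$. The other part is $D^2\times I$, containing one vertical arc. Its bottom is $D_1\times\{-1\}$ and its side is the lower half of $A_1$. Together with $(F\setminus\bigcup D_i)\times[-1,0]$, these parts form a trivial product over $H_-$.

So the region below $H$ is the v.p.-compressionbody $U_-$ with a collar and one ordinary 1-handle attached. The region above $H$ has the same description with $U_+$.
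\end{proof}

\subsection{The exterior}
Let $E$ be the exterior of $T$.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item $E$ is a handlebody, and $H_\pm^\circ$ is $\pi_1$-injective in $E$.
\item No meridian of $T$ is trivial or a proper power in $\pi_1(E)$. Meridians of distinct edges are not freely homotopic, with either orientation.
\item A simple closed curve in $H_-^\circ$ which is freely homotopic in $E$ to a meridian is peripheral, or is isotopic to $c_-$ or to some $m_j^-$.
\item $(M,T)$ is irreducible, and every twice-punctured sphere bounds a ball meeting $T$ in an unknotted arc.
\end{enumerate}
\end{lemma}

\begin{proof}
The exterior of $T$ in $U_\pm$ is a collar on $H_\pm^\circ$. Thus $E$ is homeomorphic to the union of $F^\circ\times I$ with the solid torus $R\cap E$, glued along $A_1,A_2,A_3$. Vertical discs over arcs with ends at the punctures $\Pi$ cut this down to a solid torus and balls. So $E$ is a handlebody.

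Up to homotopy, $E$ is $F^\circ$ with the three curves $\bd D_i$ identified. Equivalently, it is $H_-^\circ$ with the boundary curve $c_1$ around $\zeta$ identified to $c_-$. Hence $\pi_1(E)$ is an HNN extension of $\pi_1(H_-^\circ)$, whose stable letter conjugates $c_1$ to $c_-$. There is a symmetric description using $H_+^\circ$. We use the standard facts about HNN extensions \cite[Chapter IV, \S2]{LS}:
\begin{itemize}
\item The base group injects.
\item A cyclically reduced word involving the stable letter has no non-zero power conjugate into the base.
\item Two elements of the base are conjugate only if they are related by conjugations in the base and exchanges $c_1^n\leftrightarrow c_-^n$.
\end{itemize}
The first fact completes (1).

The meridians of the edges other than the $\ell_j^+$ are the boundary curves of $H_-^\circ$ and the curves $m_j^-$. These curves and $c_-$ are essential, simple, and pairwise non-isotopic in $H_-^\circ$. None is a proper power in the base. By the second and third facts, none is a proper power in $\pi_1(E)$, and only $c_1$ and $c_-$ become homotopic. The symmetric argument applies to the curves $m_j^+$ in $H_+^\circ$.

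By (T1), the curve $m_j^+$ consists alternately of essential arcs in $F_1^\circ$ and in $F_2^\circ$. It therefore represents a cyclically reduced word involving the stable letter, and it is not conjugate into $\pi_1(H_-^\circ)$. This completes (2). Statement (3) now follows from the third fact.

Since $E$ is irreducible and meridians are non-trivial, $(M,T)$ is irreducible. Let $S$ be a twice-punctured sphere. By (2), its punctures lie on one edge. They have opposite signs, because no non-trivial element of a free group is conjugate to its inverse. So $S^\circ$ and the annulus of $\bd E$ between the punctures form a torus, which bounds a submanifold $V\subset E$. As $S^\circ$ is incompressible, $\pi_1(V)$ injects into the free group $\pi_1(E)$. Thus $V$ is a solid torus. By (2), the meridian generates $\pi_1(V)$. Filling the arc back in gives a ball containing an unknotted arc.
\end{proof}

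There are no thrice-punctured spheres, by (T2). So $(M,T)$ is prime.

For $\sigma\subset\{1,\dots,g\}$, let $N_\sigma$ be $U_-$ cut along the meridian discs whose indices are not in $\sigma$. It is a regular neighborhood of $v_-\cup\bigcup_{j\in\sigma}\ell_j^-$. Call a surface \defn{low} if an isotopy of $(M,T)$ carries it to some $\bd N_\sigma$. The \defn{outside} of a low surface is the side which does not contain $v_-$. Every low surface has extent $f$.

\begin{lemma}\label{lem:low}
Let $\Sigma$ be low, and let $D$ be a disc outside $\Sigma$ with $\bd D\subset\Sigma^\circ$. If $D$ misses $T$, then $\bd D$ bounds a disc in $\Sigma^\circ$. If $D$ meets $T$ once, then $\bd D$ is peripheral or isotopic to $c_-$. In the last case, compressing along $D$ gives two surfaces, of extents $y_1$ and $y_2$.
\end{lemma}

\begin{proof}
Take $\Sigma=\bd N_\sigma$. Up to collars, $\Sigma^\circ$ is $H_-^\circ$ cut along the $m_j^-$ with $j\notin\sigma$. It is $\pi_1$-injective in $E$, which gives the first claim.

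If $D$ meets $T$ once, apply Lemma \ref{lem:ext}(3). The curves $m_j^-$ with $j\notin\sigma$ are peripheral in $\Sigma^\circ$. If $\bd D$ were isotopic to $m_j^-$ with $j\in\sigma$, then by Lemma \ref{lem:ext}(2) the disc would meet $\ell_j^-$. But that loop lies inside $N_\sigma$.

Finally, $c_-$ separates $H_-$ into parts which cap off to surfaces of extents $y_1$ and $y_2$. Compressing along punctured discs does not change these extents.
\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{prop:lower}
Every splitting $\HH$ of $(M,T)$ has $\w(\HH)\ge2(f+1)^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ext}(4), we may discard all thin spheres with zero or two punctures. If some thick surface has norm greater than $f$, then (T2) and Lemma \ref{lem:paths} finish the proof. So assume that every thick surface has norm at most $f$. Drill out $v_\pm$ to obtain boundary spheres $\Sigma_\pm$. The sphere $\Sigma_-$ is low.

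Let $\Sigma$ be either $\Sigma_-$ or a low thin surface. Let $C\cup_HC'$ be the chunk just outside it, with $\Sigma\subset\bd_-C$.

\medskip\noindent\textbf{Claim 1:} $\bd_-C=\Sigma$, and $H$ is low.

We have $f\ge\ext(H)\ge\ext(\bd_-C)\ge f$. So any other component of $\bd_-C$ has extent zero, and is an unpunctured torus. By Lemma \ref{lem:cb}(3), $C$ is a collar on $\bd_-C$ with cut handles attached. Since $C$ is connected, there is no such torus.

Each cut handle follows an arc of $T$ outside $\Sigma$ which has both ends on $\Sigma$ and contains no vertex. The only such arcs are the remainders of loops $\ell_j^-$. Hence $H$ is low.

\medskip\noindent\textbf{Claim 2:} $\bd_-C'$ is either one low thin surface, or two thin surfaces of extents $y_1$ and $y_2$.

Compress $H$ along the cocores of all the 1-handles of $C'$. By Lemma \ref{lem:low}, we obtain some spheres with zero or two punctures, together with either
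\begin{enumerate}
\item[(i)] one surface with the genus and extent of $H$, or
\item[(ii)] two surfaces of extents $y_1$ and $y_2$.
\end{enumerate}
These are the positive boundaries of the 0-handles of $C'$. No component of $\bd_-C'$ is a sphere with zero or two punctures. So $\bd_-C'$ is a copy of the surfaces in (i) or (ii).

In case (ii) both surfaces are thin, since $y_i<f=\ext(\Sigma_+)$. In case (i), Lemma \ref{lem:cb}(3) and the equality of genera show that $C'$ is a trivial product. Thus $\bd_-C'$ is low. It is not $\Sigma_+$, since then $M$ would be a union of two balls, in which every closed surface separates. This proves the claim.

\medskip
Start at $\Sigma_-$ and apply the claims repeatedly. There are finitely many chunks, so we eventually reach case (ii). After reversing all transverse orientations if necessary, we obtain a directed path $W_1\to\dots\to W_n$ in the dual graph. Its vertices have norm $f$. The only other edges meeting it are two edges $e_1,e_2$ which leave $W_n$ and have norms $y_1,y_2$. The chunk $W'$ containing $\Sigma_+$ is not on this path, and its thick surface has norm at least $f$.

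Decompose the norm into paths of mass 1, as in Lemma \ref{lem:paths}. Exactly $f$ of them pass through $W_n$, and $y_i$ of these leave along $e_i$. Let $b_i\le y_i$ be the number which leave along $e_i$ and also pass through $W'$. We count ordered pairs of paths.
\begin{itemize}
\item There are $f^2$ pairs which meet at $W_n$.
\item At least $f^2-(b_1+b_2)^2$ other pairs meet at $W'$.
\item There are $2b_1b_2$ pairs which part at $W_n$ and meet again at $W'$. Each has at least two components of intersection.
\end{itemize}
Therefore
\[
\tfrac12\w(\HH)\ge2f^2-b_1^2-b_2^2\ge2f^2-y_1^2-y_2^2=f^2+2y_1y_2 .
\]
By (T3), $2y_1y_2\ge3(y_1+y_2)=3f\ge2f+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:above}]
The splitting in Lemma \ref{lem:upper} has $\netchi=2g=x_0(M)$. So for $x\ge x_0(M)$, that lemma and Proposition \ref{prop:lower} give
\[
\w_x(M,T\#J)\le2(f+1)^2\le\w_x(M,T).
\]
Now consider a finite term on the right side of $(*)$. It has $x_2\ge-2$, and hence $x_1\le x$. It is therefore at least $\w_x(M,T)+\w_{x_2}(S^3,J)$. By Remark \ref{rem:unknot}, this is greater than $\w_x(M,T)$.
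\end{proof}

Taking $J$ to be the unknot in Lemma \ref{lem:upper} shows that $\w_x(M,T)=2(f+1)^2$ exactly.

\section{Comparison with the theorem of Taylor and Tomova}\label{sec:comp}

The theorem in \cite{TT2} asserts additivity along \emph{some} prime decomposition. When every sphere separates, the prime factors are unique by work of Hog-Angeloni and Matveev \cite{HM}; see also \cite{TT3}. So our examples violate that form of additivity too.

\begin{example}
Let $M$ be zero surgery on a 2-bridge knot of genus $\gamma\ge2$. Its Heegaard genus is 2, and $\gamma(M)=\gamma$ by \cite{G}. For graphs in $M$, the theorem in \cite{TT2} gives additivity of $\w_2$. Theorem \ref{thm:below} gives it for $2\le x<4\gamma$, and Theorem \ref{thm:above} shows that it fails for large $x$.
\end{example}

\begin{example}
Let $M$ be the mapping torus of the hyperelliptic involution of a surface of genus $\gamma\ge1$. Then $b_1(M)=1$, and the fiber has least genus in its homology class. So $\gamma(M)=\gamma$. Two fibers, together with two thick surfaces of genus $2\gamma$, form a generalized Heegaard splitting with $\netchi=4\gamma$. Hence $x_0(M)=4\gamma$, and the bound $4\gamma(M)$ in Theorem \ref{thm:below} is sharp for every $\gamma\ge1$.

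Since $H_1(M;\mathbb Z/2)$ has rank $2\gamma+1$, we also have $4\gamma=2g(M)-2$. Thus additivity fails in $M$ for every $x$ at which $\w_x$ is finite. For $\gamma=1$ it fails with $g(M)=3$ and $x=4$, the first values not covered by \cite{TT2}.

At $x=4\gamma$, our convention about unpunctured spheres is immaterial. Discarding a ball cannot lower $\netchi$ any further. So the surfaces in the ball cancel in pairs of equal genus, whatever value is given to a sphere.
\end{example}

Two questions remain open. The graphs in Theorem \ref{thm:above} have two vertices, and the lower bound starts from one of them. We have not decided whether $\w_x$ can fail to be additive for \emph{knots} in a closed 3-manifold. Also, Theorems \ref{thm:add} and \ref{thm:below} allow $M$ to have boundary, but we have shown that the threshold is exact only when $M$ is closed.

\end{document}
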